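\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Least area surfaces in manifolds with cusps]{Closed Least Area Surfaces in Negatively Curved Manifolds with Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

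\begin{abstract}
We prove that every closed incompressible surface in a geometrically finite manifold of pinched negative curvature, of any dimension, is homotopic to a surface of least area. Accidental parabolics are allowed. The same holds, with no assumption on curvature, for every metric bi-Lipschitz to a hyperbolic metric of finite volume. Examples on a cusped hyperbolic three-manifold show that neither curvature bound, and neither Lipschitz bound, can be removed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Least area surfaces in noncompact manifolds}
Throughout, $S$ is a closed orientable surface of genus at least two. A map $f:S\to M$ is \emph{incompressible} if it is injective on fundamental groups. A \emph{least area surface} is a branched minimal immersion that minimizes area among all Lipschitz maps homotopic to it. Schoen--Yau \cite{SY79a} and Sacks--Uhlenbeck \cite{SU82} proved that an incompressible map into a closed aspherical Riemannian manifold is homotopic to a least area surface. For noncompact targets this fails in general \cite{HS88}.

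In a negatively curved manifold with cusps, the difficulty comes from \emph{accidental parabolics}, the loops of $S$ that are sent to parabolic elements. An annulus around such a loop can be pulled arbitrarily far into a cusp while its area stays bounded. Goldman and Wentworth \cite{GW07} showed that the energy function on Teichm\"uller space is proper for convex cocompact representations, and that it is not proper for a Kleinian surface group with an accidental parabolic. In the latter case the classical argument breaks down.

The results we know of that overcome this difficulty concern hyperbolic three-manifolds. In finite volume, properly immersed noncompact surfaces were treated by Ruberman \cite{Rub87} and by Hass, Rubinstein and Wang \cite{HRW99}, and embedded surfaces by Collin, Hauswirth, Mazet and Rosenberg \cite{CHMR17}. See also \cite{dP26} for Seifert surfaces of unrestricted genus. Our starting point is the theorem of Huang and Wang \cite[Theorem 1.1]{HW17}: a closed immersed incompressible surface in an oriented cusped hyperbolic three-manifold is homotopic to an immersed least area surface. Their proof uses subgroup separability to pass to an embedded surface in a finite cover, so it is tied to dimension three.

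More recently, Jiang and Vargas Pallete \cite[Theorem 3.1]{JVP25} obtained least area surfaces on the same three-manifolds for every complete metric that is nonpositively curved outside a compact set, provided that the surface has no accidental parabolics. For hyperbolic three-manifolds of infinite volume, embedded minimal surfaces are constructed in \cite{Cos21,CHLV25}. When rank one cusps are present, those of \cite{CHLV25} have finite area but need not be closed.

\subsection{Main results}
We remove the assumptions of dimension three, constant curvature and finite volume from the theorem of Huang and Wang. We write $K$ for sectional curvature. Geometric finiteness is recalled in \S\ref{ss:gf}; it holds whenever the volume is finite.

\begin{theorem}\label{main1}
Let $M$ be a complete, geometrically finite manifold of dimension $n\ge3$ with $-b^2\le K\le-1$ for some $b$. Then every incompressible map $f:S\to M$ is homotopic to a least area surface, which is an immersion if $n=3$. This remains true after an arbitrary smooth change of the metric on a compact set.
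\end{theorem}

The theorem applies, for example, to all real, complex and quaternionic hyperbolic manifolds of finite volume. In the real hyperbolic case we can also dispense with curvature altogether.

\begin{theorem}\label{main2}
Let $(M,g_0)$ be a complete real hyperbolic manifold of finite volume and dimension $n\ge3$. Let $g$ be a smooth metric with $\Lambda^{-1}g_0\le g\le\Lambda g_0$ for some $\Lambda\ge1$. Then every incompressible map $f:S\to M$ is homotopic to a least area surface for $g$, which is an immersion if $n=3$.
\end{theorem}

For a conformal structure $\sigma$ on $S$, let $E_f(\sigma)$ be the least energy of a map $(S,\sigma)\to M$ homotopic to $f$. This function on Teichm\"uller space need not be proper, but we still have the following.

\begin{cor}\label{cor}
In the setting of either theorem, $E_f$ attains its minimum. Moreover, one compact subset of $M$ contains all least area surfaces homotopic to $f$.
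\end{cor}

Unlike \cite{HW17}, we do not obtain an explicit description of this compact set.

Our last result shows that both curvature bounds in Theorem \ref{main1}, and both Lipschitz bounds in Theorem \ref{main2}, are needed.

\begin{theorem}\label{main3}
There are a cusped hyperbolic three-manifold $(M,g_0)$, an incompressible map $f:S\to M$ of the surface of genus two, and complete metrics $g_1,g_2$ of finite volume on $M$, such that for some $\Lambda\ge 1$:
\begin{enumerate}
\item $g_1$ has $K\le-1$, and $g_1\le\Lambda g_0$;
\item $g_2$ has $-1\le K<0$, and $g_2\ge\Lambda^{-1}g_0$;
\item for neither metric is $f$ homotopic to a branched minimal immersion.
\end{enumerate}
\end{theorem}

In particular, accidental parabolics cannot be allowed in \cite[Theorem 3.1]{JVP25}.

\subsection{Outline of the proof}
As in \cite{SY79a,SU82}, we minimize energy first over maps and then over conformal structures. If the conformal structures degenerate, the maps converge to a punctured minimal surface whose ends run into the cusps in pairs. Following the classical strategy of Douglas \cite{Dou39}, we exclude this by a strict inequality: each pair of ends can be cut off and joined by an annulus, in the required homotopy class, so that the area decreases.

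For two vertical ends in a hyperbolic cusp, cutting at depth $t$ saves area of order $e^{-t}$, and joining costs $O(e^{-2t})$. Comparisons of this kind appear in \cite{Rub87,HW17,dP26}. In our setting there is no model for the ends, and the work lies in finding substitutes. In pinched curvature, let $a(s)$ be the saving and $\beta(s)$ the cost at conformal distance $s$ along the ends. The lower curvature bound gives $\int s\,a^2\,ds=\infty$, and the upper bound gives $\int s\,\beta^2\,ds<\infty$. For a bi-Lipschitz metric we have no reason to expect the two ends to approach each other. There we discard the more expensive end and replace it by a translate of the cheaper one.

\subsection{Organization}
Notation and standard tools are collected in \S\ref{s:prelim}. The strict inequality is proved in \S\ref{s:pinched} for pinched curvature and in \S\ref{s:bilip} for bi-Lipschitz metrics. In \S\ref{s:barrier} we build the surfaces, metrics and barriers for Theorem \ref{main3}. The main results are deduced in \S\ref{s:proof}.

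\section{Preliminaries}\label{s:prelim}

In \S\S\ref{s:prelim}--\ref{s:bilip}, $(M,g_0)=X/\Gamma$ is complete and geometrically finite with $-b^2\le K\le-1$, where $X$ is the universal cover. We let $g$ be a smooth metric on $M$ with $\Lambda^{-1}g_0\le g\le\Lambda g_0$. Distances $d$, geodesics, lengths and norms $|\cdot|$ refer to $g_0$. Area, energy, conformality and harmonicity refer to $g$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Geometrically finite manifolds}\label{ss:gf}
We use the following facts from \cite{Bow93,Bow95}. A subgroup of the discrete torsion-free group $\Gamma$ is \emph{elementary} if it fixes a point of $\partial X$. Elementary subgroups are virtually nilpotent. By the Margulis lemma, for small $\varepsilon_0>0$ the fundamental group of each component of the thin part $\{\operatorname{inj}<\varepsilon_0\}$ has elementary image in $\Gamma$. Let $\Hull\subset X$ be the closed convex hull of the limit set. Geometric finiteness means that the convex core $\Hull/\Gamma$ meets the thick part $\{\operatorname{inj}\ge\varepsilon_0\}$ in a compact set.

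\begin{lem}\label{anchor}
Let $L>0$.
\begin{enumerate}
\item The points $x\in X$ for which $\{\gamma\in\Gamma: d(x,\gamma x)\le L\}$ generates a nonelementary group project into a compact subset of $M$.
\item If $\gamma_1,\dots,\gamma_m$ generate a nonelementary subgroup, then the set of points moved at most $L$ by every $\gamma_i$ is bounded in $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p$ be the point of $\Hull$ nearest to $x$. If $d(x,\gamma x)\le L$, then $[p,\gamma p]$ projects to a loop of length at most $L$ in the convex core. These loops generate a nonelementary group, so one of them meets the thick part. Hence $p$ projects into a compact set depending only on $L$. In particular $d(p,\gamma p)\ge\varepsilon_L>0$ for all $\gamma\ne1$.

Suppose that $R=d(x,p)>L$, and take $\gamma\ne1$ with $d(x,\gamma x)\le L$. The segment $[x,\gamma x]$ stays at distance at least $R-L$ from $\Hull$. Since $K\le-1$, its projection to $\Hull$ has length at most $L/\cosh(R-L)$. This length is at least $\varepsilon_L$, so $R$ is bounded.

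(2) An accumulation point of this set in $\partial X$ would be fixed by every $\gamma_i$.
\end{proof}

\subsection{Energy minimizing maps}
Let $f:S\to M$ be incompressible, and write $E(u,\sigma)=\frac12\int_S|du|_g^2$. The next lemma is the standard theory of Morrey \cite{Mor48}. We recall the argument to show that no curvature bound on $g$ is involved.

\begin{lem}\label{morrey}
For every conformal structure $\sigma$, a smooth harmonic map $u$ minimizes $E(\cdot,\sigma)$ in the homotopy class of $f$. Let $\DD\subset S$ be a unit coordinate disk in which $\sigma$ is represented by a metric between $\frac12$ and $2$ times the Euclidean one. Then a lift $\tilde u:\DD\to X$ satisfies
\begin{equation}\label{holder}
d(\tilde u(z),\tilde u(z'))\le C\,E(u|_\DD,\sigma)^{1/2}\,|z-z'|^{\eta}\qquad(|z|,|z'|\le\tfrac12),
\end{equation}
where $C,\eta>0$ depend only on $\Lambda$.
\end{lem}

\begin{proof}
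Let $\rho=f_*$. Since $X$ is contractible, the maps homotopic to $f$ are those induced by $\rho$-equivariant maps $\tilde S\to X$. We minimize among equivariant $W^{1,2}_{loc}$ maps; see \cite[\S1]{KS93} for compactness and lower semicontinuity in this class. Let $\alpha_1,\dots,\alpha_m$ generate $\pi_1(S)$, and let $\Omega$ be a compact fundamental domain. The Poincar\'e inequality bounds $\sum_i\int_\Omega d(u,\rho(\alpha_i)u)^2$ by a multiple of the energy. By Lemma \ref{anchor}(2), each map in a minimizing sequence sends at least half of $\Omega$ into a fixed bounded set. By the Poincar\'e inequality again, the sequence is bounded in $L^2_{loc}$. A subsequence therefore converges to a minimizer $u$.

By convexity of $d$, the geodesic cone from a point of a closed curve $\omega:S^1\to X$ is a disk spanning $\omega$ with energy at most $C\int|\dot\omega|^2$. Hence the energy $e(r)$ of $u$ on the disk of radius $r<\frac12$ about a point $z$, $|z|\le\frac12$, satisfies $e(r)\le Cre'(r)$. Morrey's Dirichlet growth theorem gives \eqref{holder}. Finally, continuous weakly harmonic maps are smooth \cite{Jos91}.
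\end{proof}

Let $\Acal$ be the infimum of the areas of Lipschitz maps homotopic to $f$. Then
\begin{equation}\label{inf}
\Acal=\inf_\sigma E_f(\sigma).
\end{equation}
Indeed, the area density is at most the energy density, with equality exactly where the map is weakly conformal. Conversely, $\Acal$ may be computed with smooth maps $u$. For such a map and a fixed metric $\sigma_0$, the metrics $\sigma_\delta=u^*g+\delta\sigma_0$ satisfy $E(u,\sigma_\delta)\le\Area(S,\sigma_\delta)$, which tends to $\Area(u)$ as $\delta\to0$.

\subsection{Loops and ends}
Fix $\gamma\in\Gamma\setminus\{1\}$. A \emph{$\gamma$-loop} is a Lipschitz map $\omega:\R\to X$ with $\omega(\theta+1)=\gamma\omega(\theta)$. Its length is that of $\omega|_{[0,1]}$. For two $\gamma$-loops, set
\[
D(\omega_0,\omega_1)=\inf\Area\big(H|_{[0,1]\times[0,1]}\big),
\]
where $H:[0,1]\times\R\to X$ ranges over Lipschitz homotopies from $\omega_0$ to $\omega_1$ through $\gamma$-loops. The function $D$ is symmetric and satisfies the triangle inequality. It is invariant under the centralizer of $\gamma$ in $\Gamma$.

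\begin{lem}\label{ruled}
If $w(\theta)=d(\omega_0(\theta),\omega_1(\theta))$, then
\[
D(\omega_0,\omega_1)\le\Lambda\int_0^1\tanh(w/2)\,\big(|\dot\omega_0|+|\dot\omega_1|\big)\,d\theta .
\]
\end{lem}

\begin{proof}
Join $\omega_0(\theta)$ to $\omega_1(\theta)$ by a geodesic, with arclength $r\in[0,w]$. Let $J$ be the normal part of the Jacobi field obtained by varying $\theta$. Since $K\le-1$, we have $|J|''\ge|J|$ where $J\neq0$. Therefore
\[
|J(r)|\le\frac{|\dot\omega_0|\sinh(w-r)+|\dot\omega_1|\sinh r}{\sinh w}.
\]
The $g_0$-area of this homotopy is $\iint|J|\,dr\,d\theta$, and $(\cosh w-1)/\sinh w=\tanh(w/2)$.
\end{proof}

\begin{Def}
A \emph{$\gamma$-end} is a smooth, weakly conformal harmonic map $U:[0,\infty)\times\R\to X$ with $U(s,\theta+1)=\gamma U(s,\theta)$, such that the induced map $[0,\infty)\times\R/\Z\to M$ is proper and has finite area. We write
\[
\lambda_U(s)^2=\int_0^1|U_\theta|_g^2\,d\theta=\int_0^1|U_s|_g^2\,d\theta,\qquad a_U(s)=\int_s^\infty\lambda_U^2 .
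\]
Thus $a_U(s)$ is the area of the part of the end beyond $s$. Two $\gamma$-ends $U,V$ \emph{can be joined} if
\[
D\big(U(0,\cdot),V(0,\cdot)\big)<a_U(0)+a_V(0).
\]
\end{Def}

The loop $U(s,\cdot)$ has length at most $\Lambda^{1/2}\lambda_U(s)$, and $\liminf_{s\to\infty}\lambda_U(s)=0$. So $\gamma$ is parabolic whenever a $\gamma$-end exists. If $U$ and $V$ cannot be joined, the triangle inequality gives
\begin{equation}\label{nojoin}
a_U(s)+a_V(s')\le D\big(U(s,\cdot),V(s',\cdot)\big)\qquad\text{for all }s,s'\ge0 .
\end{equation}

\section{Joining ends in pinched negative curvature}\label{s:pinched}

The aim of this section is the following statement.

\begin{theorem}\label{join1}
If $g=g_0$ outside a compact subset of $M$, then any two $\gamma$-ends $U,V$ can be joined.
\end{theorem}

It suffices to contradict \eqref{nojoin}. As the ends are proper, we may discard initial pieces and assume that $g=g_0$ near their images.

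\subsection{The area of an end}
Here we use the lower curvature bound. Fix $o\in X$ and put $\kappa=(n-1)b$. We first recall a standard consequence of volume comparison.

\begin{lem}\label{displ}
There is $c>0$ such that $d(x,\gamma x)\ge ce^{-\kappa d(o,x)}$ for all $x\in X$.
\end{lem}

\begin{proof}
Let $r=d(o,x)$ and $\delta=d(x,\gamma x)$. Denote images in $X/\langle\gamma\rangle$ by bars, and let $v_b(R)$ be the volume of an $R$-ball in constant curvature $-b^2$. By the Bishop--Gromov inequality,
\[
\vol B(\bar x,1)\ge\frac{v_b(1)}{v_b(r+1)}\vol B(\bar x,r+1)\ge\frac{v_b(1)}{v_b(r+1)}\vol B(\bar o,1)\ge ce^{-\kappa r}.
\]
If $y\in B(x,1)$, then $\gamma^ky\in B(x,2)$ for $0\le k\le1/\delta$. So each point of $B(\bar x,1)$ has at least $1/\delta$ preimages in $B(x,2)$. It follows that $\vol B(\bar x,1)\le\delta\,v_b(2)$.
\end{proof}

\begin{pro}\label{large}
$\displaystyle\int_0^\infty s\,a_U(s)^2\,ds=\infty$.
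\end{pro}

\begin{proof}
Suppose that the integral is finite. Since $a_U$ is nonincreasing, the part of the integral over $[s/2,s]$ is at least $\frac38s^2a_U(s)^2$. Hence $s\,a_U(s)\to0$. By the Cauchy--Schwarz inequality,
\[
\int_s^{2s}\lambda_U\le\big(s\,a_U(s)\big)^{1/2}\longrightarrow0 .
\]
Summing over dyadic intervals gives $\int_0^s\lambda_U=o(\log s)$. Therefore
\[
r(s):=\int_0^1d(o,U(s,\theta))\,d\theta\le r(0)+\int_0^s\lambda_U=o(\log s).
\]
Some point $x$ of the loop $U(s,\cdot)$ has $d(o,x)\le r(s)$. By Lemma \ref{displ},
\[
\lambda_U(s)\ge d(x,\gamma x)\ge ce^{-\kappa r(s)}\ge s^{-1/2}
\]
for all large $s$. This contradicts $\int_0^\infty\lambda_U^2<\infty$.
\end{proof}

\subsection{The cost of joining}
Now we use the upper curvature bound. Put $w=d(U,V)$ and
\[
\beta(s)=\int_0^1\tanh(w/2)\,\big(|U_\theta|+|V_\theta|\big)\,d\theta .
\]
Since both ends have finite area, $\beta\in L^2(0,\infty)$. We improve on this with a quantitative form of the subharmonicity of the distance between two harmonic maps, a property that goes back to \cite{SY79b}.

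\begin{pro}\label{small}
$\displaystyle\int_0^\infty s\,\beta(s)^2\,ds<\infty$.
\end{pro}

\begin{proof}
Consider a pair of points at distance $w>0$, and tangent vectors $\xi,\zeta$ at these points. Let $p,q$ be the norms of their components normal to the connecting geodesic. Let $J$ be the Jacobi field with these normal components as boundary values. By the second variation formula, the Hessian of $d$ on $X\times X$ satisfies
\begin{align*}
\Hess d\big((\xi,\zeta),(\xi,\zeta)\big)&\ge\int_0^w\big(|J'|^2+|J|^2\big)\\
&\ge\frac{(p^2+q^2)\cosh w-2pq}{\sinh w}\ \ge\ \tanh(w/2)\,(p^2+q^2).
\end{align*}
The fraction is the minimum of $\int_0^w(y'^2+y^2)$ over real functions $y$ with boundary values $p,q$.

The vectors $U_s,U_\theta$ are orthogonal and have equal norm. So the squares of their components along any unit vector add up to at most $|U_\theta|^2$, and the squares of their normal components add up to at least $|U_\theta|^2$. The same holds for $V$.

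The function $\Phi=2\log\cosh(d/2)$ is smooth on $X\times X$. It is a convex function of $d$ with derivative $\tanh(d/2)$. Since $(U,V)$ is harmonic, we obtain
\[
(\partial_s^2+\partial_\theta^2)\,\Phi(U,V)\ge\tanh^2(w/2)\,\big(|U_\theta|^2+|V_\theta|^2\big).
\]
This also holds where $w=0$, because $\Phi(U,V)$ has a minimum there.

The function $\Phi(U,V)$ is periodic in $\theta$. Its mean $\Psi(s)=\int_0^1\Phi(U,V)\,d\theta$ therefore satisfies
\[
\Psi\ge0,\qquad\Psi''\ge\tfrac12\beta^2,\qquad|\Psi'|\le\beta .
\]
The second inequality uses Cauchy--Schwarz, and the third uses conformality. Thus $\Psi'$ is monotone and square integrable, so it tends to $0$. It follows that $-\Psi'(s)\ge\frac12\int_s^\infty\beta^2$. Integrating once more gives $\int_0^\infty s\beta^2\,ds\le2\Psi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{join1}]
By Lemma \ref{ruled}, \eqref{nojoin} implies $a_U(s)\le\Lambda\beta(s)$ for all $s$. This contradicts Propositions \ref{large} and \ref{small}.
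\end{proof}

\section{Joining ends for bi-Lipschitz metrics}\label{s:bilip}

In this section we prove the corresponding statement for Theorem \ref{main2}.

\begin{theorem}\label{join2}
If $g_0$ is a real hyperbolic metric of finite volume, then any two $\gamma$-ends $U,V$ can be joined.
\end{theorem}

Constants may depend on $\Gamma$, $\Lambda$, $\gamma$, $U$ and $V$, but not on the parameters $s,t,k$ below.

\subsection{Slicing an end by height}
We use the upper half-space model $X=\{(x,\tau):x\in\R^{n-1},\ \tau>0\}$, with $\gamma$ fixing $\infty$. After moving the origin, $\gamma(x,\tau)=(Ax+\mu,\tau)$, where $A$ is orthogonal and $A\mu=\mu\ne0$. Let $Y=\ker(A-I)$. For $p=(x,\tau)$ we have
\begin{equation}\label{sinh}
2\sinh\frac{d(p,\gamma p)}2=\frac{\big(|\mu|^2+|Ax-x|^2\big)^{1/2}}{\tau}\ge c\,\frac{1+\dist(x,Y)}\tau,
\end{equation}
where norms and distances in $\R^{n-1}$ are Euclidean.

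Since $M$ has finite volume, the stabilizer of $\infty$ in $\Gamma$ acts cocompactly on $\R^{n-1}$. By Bieberbach's theorem its translations form a lattice, and $A$ preserves this lattice. So $Y$ is a rational subspace, and the translations of $\Gamma$ in the direction of $Y$ form a lattice $Z$ in $Y$. They commute with $\gamma$, and hence preserve $D$.

For $x\in Y$ and $t\in\R$, consider the $\gamma$-loop $\omega_{x,t}(\theta)=(x+\theta\mu,e^t)$, of length $|\mu|e^{-t}$. Lemma \ref{ruled} gives
\begin{equation}\label{straight}
D(\omega_{x,t},\omega_{y,t})\le Ce^{-t}\min\{1,\ |x-y|e^{-t}\}.
\end{equation}

Define the mean height of $U$ by $h_U(s)=\int_0^1\log\tau(U(s,\theta))\,d\theta$. Then $|h_U'|\le C\lambda_U$. The curve $U(\{s\}\times[0,1])$ contains a point with $\log\tau=h_U(s)$, so \eqref{sinh} gives $\lambda_U\ge c\min\{1,e^{-h_U}\}$. In particular $h_U$ is not bounded above.

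For large $t$, let $s_U(t)$ be the first $s$ with $h_U(s)=t$. This is an increasing function of $t$ that tends to infinity, and
\begin{equation}\label{before}
\lambda_U(s)\ge ce^{-t}\qquad\text{for }s\le s_U(t).
\end{equation}
Write
\[
U^t=U(s_U(t),\cdot),\qquad\ell_U(t)=\lambda_U(s_U(t)),\qquad\alpha_U(t)=a_U(s_U(t)).
\]
Then $\alpha_U$ decreases to $0$. We use the same notation for $V$.

\begin{lem}\label{slice}
The following hold for large $t$.
\begin{enumerate}
\item $\int_t^\infty\ell_U\le C\alpha_U(t)$, and $\alpha_U(t)\ge ce^{-t}$.
\item If $\ell_U(t)\le1$, there is $x\in Y$ such that $d(U^t(\theta),\omega_{x,t}(\theta))\le C\ell_U(t)$ for all $\theta$, and $D(U^t,\omega_{x,t})\le C\ell_U(t)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The one-dimensional area formula for $h_U$ gives
\[
\int_t^\infty\ell_U\le\int_{s_U(t)}^\infty\lambda_U|h_U'|\,ds\le C\alpha_U(t).
\]
The second claim follows, because $\ell_U(t')\ge ce^{-t'}$ by \eqref{before}.

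(2) Take a point $(x',e^t)$ on $U^t([0,1])$, and let $x$ be the point of $Y$ nearest to $x'$. By \eqref{sinh}, $(1+|x-x'|)e^{-t}\le C\ell_U(t)$. So $U^t([0,1])$ and $\omega_{x,t}([0,1])$ both have length at most $C\ell_U(t)$, and they come within $C\ell_U(t)$ of each other. This gives the first estimate. The second follows from Lemma \ref{ruled}.
\end{proof}

\subsection{Replacing one end by a copy of the other}

\begin{proof}[Proof of Theorem \ref{join2}]
Suppose that \eqref{nojoin} holds. Put $\alpha=\alpha_U+\alpha_V$ and $\ell=\ell_U+\ell_V$, so that
\begin{equation}\label{nojoin2}
\alpha(t)\le D(U^t,V^t)\qquad\text{for all large }t .
\end{equation}

\emph{Step 1: the area decays like $e^{-t}$.} By Lemma \ref{slice}(1), for each large integer $k$ there is $t_k\in[k,k+1]$ with $\ell(t_k)\le C\alpha(k)\le1$. By \eqref{nojoin2}, Lemma \ref{slice}(2) and \eqref{straight},
\[
\alpha(k+1)\le\alpha(t_k)\le Ce^{-k}+C\alpha(k)^2\le Ce^{-k}+e^{-2}\alpha(k)
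\]
for large $k$. Hence $e^k\alpha(k)$ is bounded, and
\begin{equation}\label{decay}
\alpha(t_k)+\ell(t_k)\le Ce^{-k}.
\end{equation}
Let $x_k,y_k\in Y$ be the points that Lemma \ref{slice}(2) assigns to $U^{t_k},V^{t_k}$. Then
\begin{equation}\label{near}
D(U^{t_k},\omega_{x_k,t_k})+D(V^{t_k},\omega_{y_k,t_k})\le Ce^{-2k}.
\end{equation}

\emph{Step 2: the horizontal drift is $O(e^t)$.} By \eqref{before} and \eqref{decay},
\[
\int_{s_U(t_k)}^{s_U(t_{k+1})}\lambda_U\le Ce^k\int_{s_U(t_k)}^{s_U(t_{k+1})}\lambda_U^2\le C .
\]
So for some $\theta$ the points $U^{t_k}(\theta)$ and $U^{t_{k+1}}(\theta)$ are at distance at most $C$. The same is then true of $\omega_{x_k,t_k}(\theta)$ and $\omega_{x_{k+1},t_{k+1}}(\theta)$, which gives $|x_{k+1}-x_k|\le Ce^k$. Summing, and arguing in the same way for $V$, we find
\[
|x_k|+|y_k|\le Ce^k .
\]

\emph{Step 3: a cheaper annulus.} Let $k$ be large and even, and put $m=3k/2$. Exchanging the names of the ends if necessary, assume that $\alpha_U(t_k)\le\alpha_V(t_k)$. Since $Z$ is a lattice in $Y$, there is $z\in Z$ with $|x_k+z-y_k|\le C$. By Step 2, $|z|\le Ce^k$. Consider the chain of $\gamma$-loops
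\[
U^{t_k},\qquad U^{t_m},\qquad zU^{t_m},\qquad zU^{t_k},\qquad V^{t_k}.
\]
The first and third links are spanned by a piece of $U$ and by its translate. Each has area $\alpha_U(t_k)-\alpha_U(t_m)$. For the other two links we use $z\omega_{x,t}=\omega_{x+z,t}$, \eqref{near} and \eqref{straight}:
\[
D(U^{t_m},zU^{t_m})\le Ce^{-2m}+C|z|e^{-2m}\le Ce^{-2k},\qquad D(zU^{t_k},V^{t_k})\le Ce^{-2k}.
\]
Adding the four links and using Lemma \ref{slice}(1), we obtain
\begin{align*}
D(U^{t_k},V^{t_k})&\le2\alpha_U(t_k)-2\alpha_U(t_m)+Ce^{-2k}\\
&\le\alpha(t_k)-ce^{-3k/2}+Ce^{-2k}.
\end{align*}
For large $k$ this contradicts \eqref{nojoin2}.
\end{proof}

\section{Constructing tubed surfaces and barriers}\label{s:barrier}

We now prepare the examples of Theorem \ref{main3}. The surfaces contain annuli that wind many times around the cusps. The metrics carry barriers that prevent a minimal annulus from doing so.

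\subsection{Tubed surfaces}
Let $(M,g_0)$ be the complement of the alternating three-component chain link, with its hyperbolic metric of finite volume \cite{MP06}. One component of the link bounds a disk that meets each of the other two once. This gives a thrice-punctured sphere $F\subset M$ with one puncture in each cusp. It is incompressible, since each of its essential simple loops is peripheral. By Adams \cite{Ada85}, we may take $F$ to be embedded and totally geodesic.

Choose small, disjoint cusp neighborhoods
\[
\Ccal_i=(\R^2/L_i)\times[0,\infty),\qquad g_0=e^{-2t}(dx^2+dy^2)+dt^2\qquad(i=1,2,3),
\]
such that $F\cap\Ccal_i$ is the image of $\{y=0\}$. The lattice $L_i$ has a basis of the form $(l_i,0)$, $(l_i',w_i)$ with $w_i>0$. Let $w_0=\min w_i$. Let $M(T)$ be the compact manifold obtained by removing $\{t>T\}$ from each cusp.

Let $\hat M$ be the infinite cyclic cover dual to $F$, and let $\hat M(T)$ be the preimage of $M(T)$. Denote the consecutive lifts of $F$ by $F_j$, $j\in\Z$, and the closed region between $F_j$ and $F_{j+1}$ by $B_j$. The preimage of $\Ccal_i$ is
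\[
\hat\Ccal_i=(\R/l_i\Z)\times\R\times[0,\infty).
\]
With a suitable sign for $y$, the surface $F_j$ meets it in $\{y=jw_i\}$.

Let $S_N$ be the boundary of $\hat M(0)\cap(B_0\cup\dots\cup B_{N-1})$. It is a closed orientable surface of genus two. It consists of two pairs of pants, in $F_0$ and $F_N$, joined by the three annuli $\{t=0,\ 0\le y\le Nw_i\}$. Let $f_N:S_N\to M$ be the projection. This is the tubing construction of \cite{FF98,CLR97,CL99}. Incompressibility of long tubings is known from \cite{CL99}, and we include a short proof for our case.

\begin{lem}\label{inj}
If $Nw_0\ge2$, then $f_N$ is incompressible.
\end{lem}

\begin{proof}
Essential loops in the two pairs of pants stay essential in $M$, because $F$ is totally geodesic. Any other essential loop is freely homotopic to a product $a_1b_1\cdots a_kb_k$ with $k\ge1$. Here each $b_j$ crosses an annulus, and each $a_j$ is an arc in a pair of pants that cannot be homotoped into the boundary with its endpoints fixed.

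Lift this path to $\HH^3$. The lift of $a_j$ lies in a plane $\Pi_j$ covering $F$, and it runs between the boundaries of two distinct horoballs $\Hcal_{j-1},\Hcal_j$ covering cusps. Their centers $\xi_{j-1},\xi_j$ lie on $\partial\Pi_j$. The lift of $b_j$ lies on $\partial\Hcal_j$. It suffices to show that $\xi_0\ne\xi_k$.

We claim that for $1\le j\le k$, in a half-space model with $\Hcal_j=\{\tau\ge1\}$, we have $\xi_0\ne\infty$ and $|\xi_0-\xi_{j-1}|\le1$. This is clear for $j=1$. Suppose that it holds for some $j<k$. In this model $\Pi_j$ and $\Pi_{j+1}$ are parallel vertical planes at Euclidean distance at least $Nw_0\ge 2$. So $|\xi_{j-1}-\xi_{j+1}|\ge2$, and hence $|\xi_0-\xi_{j+1}|\ge1$.

The horoball $\Hcal_{j+1}$ has Euclidean diameter $\delta\le1$. Inversion in the sphere of radius $\sqrt\delta$ about $\xi_{j+1}$ takes it to $\{\tau\ge1\}$. The inversion takes $\xi_j=\infty$ to the center of the sphere, and takes $\xi_0$ to a point at distance at most $\delta$ from that center. This proves the claim for $j+1$.
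\end{proof}

\begin{lem}\label{cross}
Every map $S_N\to\hat M$ homotopic to the inclusion meets each of $F_1,\dots,F_{N-1}$.
\end{lem}

\begin{proof}
Suppose that it misses $F_j$. Then it lies in one of the two closed regions $W$ bounded by $F_j$. One of $F_0,F_N$ is disjoint from $W$, and a closed geodesic on that surface is freely homotopic into $W$. The components of the preimage of $W$ in $\HH^3$ are closed and convex, so the geodesic itself lies in $W$. This is a contradiction.
\end{proof}

\subsection{Modifying the cusps}\label{ss:metrics}
On each $\Ccal_i$ we replace $g_0$ by
\[
\varphi(t)^2dx^2+\psi(t)^2dy^2+dt^2,
\]
where $\varphi=\psi=e^{-t}$ for $t\le1$. For $t\ge3$ and a small $\varepsilon>0$, we take $\varphi=-r'$ and make one of two choices:
\begin{align*}
g_1:&\qquad r(t)=\varepsilon\exp(-e^t),&\psi(t)&=\varepsilon e^{-t};\\
g_2:&\qquad r(t)=\varepsilon/(1+e^t),&\psi(t)&=\varepsilon(1+e^{-t}).
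\end{align*}
In both cases
\begin{equation}\label{flat}
\varphi\psi=\varepsilon r\qquad(t\ge3).
\end{equation}
For $g_1$ and $t\ge3$, the quantities
\[
-\frac{\varphi'}\varphi=e^t-1,\qquad\frac{\varphi''}\varphi=(e^t-1)^2-e^t,\qquad-\frac{\psi'}\psi=\frac{\psi''}\psi=1
\]
are all at least $1$. For $g_2$ and $t\ge3$, the quantities
\[
-\frac{\varphi'}\varphi=\tanh\frac t2,\qquad\frac{\varphi''}\varphi=\frac32\tanh^2\frac t2-\frac12,\qquad-\frac{\psi'}\psi=\frac{\psi''}\psi=\frac1{1+e^t}
\]
all lie in $(0,1)$.

For small $\varepsilon$, the slope of the chord of $\varphi$ over $[1,3]$ is close to $-1/(2e)$. So it lies strictly between $\varphi'(1)=-1/e$ and $\varphi'(3)$. The same is true for $\psi$. We fix such an $\varepsilon$ and extend $\varphi,\psi$ smoothly over $[1,3]$ with positive second derivatives. They are then positive and decreasing.

The curvature operator of the new metric is diagonal, with sectional curvatures $-\varphi''/\varphi$, $-\psi''/\psi$ and $-\varphi'\psi'/(\varphi\psi)$ on the coordinate planes. So both metrics are negatively curved. The curvature of $g_1$ is bounded away from zero, and that of $g_2$ is bounded. Both are complete and have finite volume. The formulas also show that $g_1\le Cg_0$ and $g_2\ge cg_0$. After multiplication by constants, the metrics therefore satisfy (1) and (2) of Theorem \ref{main3}. Scaling does not affect minimality, so we keep the unscaled metrics below.

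\subsection{Barriers}
Translation invariant minimal surfaces were used as barriers in hyperbolic cusps in \cite{CHMR17}. The point of \eqref{flat} is that such surfaces now have bounded width in the $y$-direction, however deep they go.

\begin{pro}\label{barrier}
Give $\hat M$ the metric $g_1$ or $g_2$. For $y_0\in\R$, let
\[
Q=\{t\ge3,\ |y-y_0|\le\pi/(2\varepsilon)\}\subset\hat\Ccal_i .
\]
If an incompressible branched minimal immersion $u:S\to\hat M$ misses $Q\cap\{t=3\}$, then it misses the interior of $Q$.
\end{pro}

\begin{proof}
A surface invariant under translation in $x$ is minimal exactly when its profile curve is a geodesic for the metric $\varphi^2(dt^2+\psi^2dy^2)$; see \cite{HL71}. By \eqref{flat}, this metric equals $dr^2+\varepsilon^2r^2dy^2$ for $t\ge3$. It is flat, with polar coordinates $(r,\varepsilon y)$. Hence
\[
q=r(t)\cos\big(\varepsilon(y-y_0)\big)
\]
has no critical points and has minimal level sets. It is positive in the interior of $Q$ and vanishes on the two vertical sides.

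Suppose that $u$ meets the interior of $Q$. Then $q\circ u$ has a positive maximum on the compact set $u^{-1}(Q)$, attained only at points mapped to the interior of $Q$. The trace of $\Hess q$ on $\ker dq$ is zero. So on compact sets its trace on any two-plane $P$ is bounded in absolute value by a constant times the norm of $dq|_P$. As $u$ is weakly conformal and harmonic, this gives
\[
|\Delta(q\circ u)|\le C|\nabla(q\circ u)|
\]
in local conformal coordinates, including at branch points. By Hopf's maximum principle, the set where the maximum is attained is open in $S$. It is also closed, so $u(S)\subset\hat\Ccal_i$. This is impossible, because $\pi_1(\hat\Ccal_i)$ is cyclic.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{Limits of minimizing sequences}\label{ss:limit}
We return to the setting of \S\ref{s:prelim}. By \eqref{inf} and Lemma \ref{morrey}, there are hyperbolic metrics $\sigma_j$ on $S$ and energy minimizing maps $u_j$ homotopic to $f$ with $E(u_j,\sigma_j)\to\Acal$. Take any such sequence.

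We apply the Deligne--Mumford compactness theorem in the following form \cite[Chapter IV]{Hum97}. After passing to a subsequence, there are
\begin{itemize}
\item an integer $k\ge0$, and disjoint simple closed $\sigma_j$-geodesics $c_j^1,\dots,c_j^k$;
\item a complete hyperbolic surface $(\Sigma,\sigma)$ of finite area with $2k$ cusps, possibly disconnected;
\item diffeomorphisms $\phi_j:\Sigma\to S\setminus\bigcup_ic_j^i$ with $\phi_j^*\sigma_j\to\sigma$ smoothly on compact sets.
\end{itemize}
Choose disjoint cusp neighborhoods in $\Sigma$, each identified conformally with $[0,\infty)\times\R/\Z$.

\begin{pro}\label{limit}
A subsequence of $v_j=u_j\circ\phi_j$ converges smoothly on compact sets to a weakly conformal harmonic map $v:\Sigma\to M$ with $\Area(v)\le\Acal$. On each cusp neighborhood, every lift of $v$ is a $\gamma$-end for some $\gamma\ne1$.
\end{pro}

\begin{proof}
Let $\Sigma'$ be a component of $\Sigma$. Fix a base point $p$ and finitely many loops generating $\pi_1(\Sigma',p)$. This group is not virtually nilpotent, and $v_j$ maps it injectively into $\Gamma$. So its image is nonelementary. By \eqref{holder}, the images of the generators move a lift of $v_j(p)$ by a distance bounded independently of $j$. By Lemma \ref{anchor}(1), the points $v_j(p)$ stay in a compact subset of $M$.

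By \eqref{holder} and the Arzel\`a--Ascoli theorem, a subsequence of $v_j$ converges locally uniformly on $\Sigma$. By the interior estimates for harmonic maps with a given modulus of continuity \cite{Jos91}, the convergence is smooth and the limit $v$ is harmonic. Clearly $\Area(v)\le E(v,\sigma)\le\Acal$. Moreover,
\[
0\le E(u_j,\sigma_j)-\Area(u_j)\le E(u_j,\sigma_j)-\Acal\longrightarrow0 .
\]
The energy density minus the area density is nonnegative, so it vanishes identically in the limit. Thus $v$ is weakly conformal.

A loop around a cusp is sent by $\phi_j$ to an essential loop of $S$. So its image under $v_j$, and hence under $v$, is essential in $M$. A lift $U$ of $v$ on the cusp neighborhood is therefore equivariant under some $\gamma\ne1$. The estimate \eqref{holder} passes to the limit. Applying it on disks of radius $\frac14$ in the cylinder gives
\[
\sup_\theta d\big(U(s,\theta),\gamma U(s,\theta)\big)\le C\,a_U(s-1)^{1/2}\longrightarrow0\qquad(s\to\infty).
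\]
So the injectivity radius of $g_0$ tends to zero along the end, and the end is proper.
\end{proof}

\subsection{Completing the existence proofs}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
In both theorems we are in the setting of \S\ref{s:prelim}. By Theorem \ref{join1} or Theorem \ref{join2}, any two $\gamma$-ends can be joined.

Let $\Sigma_0$ be the compact surface obtained from $\Sigma$ by removing the open cusp neighborhoods. Fix one index $j$ so large that $v_j$ and $v$ are homotopic on $\Sigma_0$. By homotopy extension, $f$ is homotopic to a continuous map $G$ that equals $v\circ\phi_j^{-1}$ on $\phi_j(\Sigma_0)$.

Suppose that $k\ge1$. The closure of $S\setminus\phi_j(\Sigma_0)$ consists of $k$ annuli, and their boundary circles correspond to the $2k$ cusps of $\Sigma$. Let $R$ be one of these annuli. After reversing $\theta$ in one of its two cusps if necessary, identify $R$ with $[0,1]\times\R/\Z$ so as to extend the coordinates $\theta$ on its boundary. Lift $G|_R$ to a map $\tilde G:[0,1]\times\R\to X$, equivariant under some $\gamma\ne1$. By Proposition \ref{limit}, the restrictions of $v$ to the two cusps lift to $\gamma$-ends $U,V$ with
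\[
U(0,\cdot)=\tilde G(0,\cdot),\qquad V(0,\cdot)=\tilde G(1,\cdot).
\]
These ends can be joined. So there is a $\gamma$-equivariant Lipschitz map $H$ with the same boundary values as $\tilde G$, whose area over $R$ is less than $a_U(0)+a_V(0)$. The geodesic homotopy from $\tilde G$ to $H$ is equivariant and fixes the boundary. Hence replacing $G|_R$ by the projection of $H$ does not change the homotopy class of $G$.

Doing this on every annulus produces a Lipschitz map homotopic to $f$ whose area is less than $\Area(v)\le\Acal$. This contradicts the definition of $\Acal$. So $k=0$ and $\Sigma_0=\Sigma$. Then $G=v\circ\phi_j^{-1}$ is homotopic to $f$, has area $\Acal$, and is weakly conformal and harmonic for $(\phi_j)_*\sigma$. As it is not constant, it is a branched minimal immersion \cite{GOR73}, and so it is a least area surface.

For $n=3$, branch points are excluded as in \cite{SY79a}. An area minimizing surface in a three-manifold has no true branch points \cite{Oss70,Gul73}. If it had a false branch point, it would factor through a covering of closed surfaces with at least one branch point \cite{GOR73,Gul75}. By the Riemann--Hurwitz formula such a covering is not injective on fundamental groups.
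\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A least area surface is weakly conformal, so its energy is $\Acal$. By \eqref{inf}, its conformal structure minimizes $E_f$, and the map itself minimizes energy. Any sequence of least area surfaces homotopic to $f$ is thus admissible in \S\ref{ss:limit}. We have shown that $k=0$, so a subsequence converges smoothly after reparametrization. The images of these surfaces therefore lie in a fixed compact set.
\end{proof}

\begin{remark}
Injectivity of $f_*$ was used for existence in only two ways: essential simple loops have nontrivial image, and essential embedded pairs of pants have nonelementary image. These two conditions suffice for a branched least area surface to exist. Also, since homotopies lift to covering spaces, it is enough in the first assertion of Theorem \ref{main1} that $f_*\pi_1(S)$ lie in some torsion-free geometrically finite group of isometries of $X$.
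\end{remark}

\subsection{Completing the examples}

\begin{proof}[Proof of Theorem \ref{main3}]
We use the notation of \S\ref{s:barrier}. Properties (1) and (2) were checked in \S\ref{ss:metrics}, and $f_N$ is incompressible for large $N$ by Lemma \ref{inj}. Fix either of the two metrics. We show that (3) holds for $f=f_N$ for all large $N$.

Suppose that $f_N$ is homotopic to a branched minimal immersion. Lift it to a map $u:S_N\to\hat M$ homotopic to the inclusion. By the Gauss equation and the Gauss--Bonnet formula, the integral over the surface of minus the ambient curvature of its tangent planes is at most $4\pi$. Branch points only improve this bound. The ambient curvature is negative everywhere, and it is bounded away from zero on $\hat M(4)$. So the area of $u$ in $\hat M(4)$ is bounded independently of $N$.

The deck group acts properly and cocompactly on $\hat M(4)$. By the monotonicity formula, there are $\delta\in(0,1)$ and $a_0>0$, independent of $N$, such that $u$ has area at least $a_0$ in the $\delta$-ball about any point of $u(S_N)\cap\hat M(3)$. These balls lie in $\hat M(4)$. Two of them, centered in $B_j$ and $B_{j'}$, are disjoint once $|j-j'|$ exceeds a fixed number. Hence the number of indices $j$ for which $u$ meets $B_j\cap\hat M(3)$ is bounded independently of $N$.

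Choose an integer $p$ with $pw_0>\pi/(2\varepsilon)$. If $N$ is large, there is $j\in\{1,\dots,N-1\}$ such that $u$ misses
\[
\hat M(3)\cap(B_{j-p}\cup\dots\cup B_{j+p-1}).
\]
By Lemma \ref{cross}, $u$ meets $F_j$. It must do so at a point of some $\hat\Ccal_i$ with $t>3$ and $y=jw_i$. Let $Q\subset\hat\Ccal_i$ be the region of Proposition \ref{barrier} with $y_0=jw_i$. It is contained in $B_{j-p}\cup\dots\cup B_{j+p-1}$. So $u$ misses $Q\cap\{t=3\}$ but meets the interior of $Q$, contrary to Proposition \ref{barrier}.
\end{proof}

\end{document}
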